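\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\cone}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\vE}{\mathcal E}
\newcommand{\uE}{\mathcal U}
\newcommand{\ve}{\mathtt e}
\newcommand{\sA}{\mathcal A}
\newcommand{\sD}{\mathcal D}
\newcommand{\sF}{\mathcal F}
\newcommand{\sM}{\mathcal M}
\newcommand{\sP}{\mathcal P}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\clo}{cl}
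\DeclareMathOperator{\co}{co}
\newcommand{\sFC}{\co\sF(\cone)}

\begin{document}

\title{A short proof of the duality theorem for\\
sublinear expectations of random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Molchanov and M\"uhlemann characterised the scalarly lower
  semicontinuous minimal normalised sublinear expectations of random
  convex sets by a dual representation. We give a short
  self-contained proof, valid for all $p\in[1,\infty]$ and for
  unbounded sets. The representation comes first, from an exchange of
  two suprema, and the constraints on the dual variables are then read
  off by substituting deterministic sets into it.

  One more substitution identifies the constant preserving
  expectations. Apart from a one-dimensional exception, each of them is
  generated by a single numerical sublinear expectation. We also show
  that the superlinear counterpart of the theorem needs an extra
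  assumption.
\end{abstract}

\section{Introduction}

Let $(\Omega,\mathfrak F,\P)$ be any probability space, and let
$p,q\in[1,\infty]$ be conjugate exponents. A numerical \emph{sublinear
expectation} is a monotone, subadditive and positively homogeneous
functional on $L^p(\R)$ which commutes with the addition of constants.
If it is lower semicontinuous, then it is the supremum of the maps
$\beta\mapsto\E(\gamma\beta)$ over a family of probability densities
$\gamma\in L^q(\R)$, see \cite{delb02}.

Molchanov and M\"uhlemann \cite{mm} studied sublinear expectations
$\vE$ whose arguments are \emph{random closed convex sets} in $\R^d$
and whose values are closed convex sets. Their main duality theorem
\cite[Th.~5.2]{mm} concerns \emph{minimal} expectations, which are
determined by the selections of the argument. It characterises the
normalised and lower semicontinuous ones by the formula
\begin{equation}
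  \label{eq:intro}
  h(\vE(X),u)=\sup_{\zeta\in\sZ_u,\,\E\zeta=u}\E h(X,\zeta),
\end{equation}
where $h$ is the support function and the $\sZ_u$ form a compatible
family of cones of random vectors. Related functionals were later
constructed from numerical ones in \cite{fm,mt}; we know of no proof
of the theorem other than the original.

That proof begins with a separate duality result for randomly
translated cones \cite[Lemma~5.1]{mm}. For each $u$, it introduces an
acceptance cone, defines $\sZ_u$ as the polar cone, and examines
$\sZ_u$ with the help of indicators of events. Different directions
are related by the formula for the polar of an intersection. The
support function is written as an infimum over acceptable translations,
which the bipolar theorem turns into a supremum. General sets are
then reached by quoting the theorem on the support function of the
selection expectation.

We keep from \cite{mm} the idea of fixing a direction and exchanging
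the suprema over selections and dual variables, but make this exchange
at once, before anything is known about the dual variables. They are
simply all linear minorants of one sublinear function. The resulting
formula holds for every $X$, so that it can be tested on particular
sets. A deterministic translated cone gives both the range and the mean
of $\zeta$ in one line, and a half-space settles the constant
preserving case. The compatibility of different directions is the
subadditivity of a support function. Acceptance cones, the calculus of
polars, the passage from an infimum to a supremum and the intermediate
duality result are no longer needed. Neither is the theory of the
selection expectation, because nearest points provide all the
selections that we use.

The tools are classical. The description of a sublinear function by
its linear minorants is due to H\"ormander \cite{hor55}. Reading a
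function that is sublinear in each of two variables as a support
function in either of them is the idea behind Ioffe's adjoint fans
\cite{iof81}; for the duality of set-valued functions on linear spaces
see also \cite{hh10,schr10}. The interchange of supremum and
expectation goes back to \cite{roc68,hu77}, and we prove it by Moreau's
quadratic regularisation \cite{mor65}. From functional analysis we
quote only the separation theorem and, if $p=\infty$, the
Krein--\v Smulian theorem. The latter serves to pass from sequential
to topological closedness, a step left implicit in \cite{mm} and
recalled in the Appendix.

Section~\ref{sec:support} proves two lemmas on support functions.
Section~\ref{sec:sub} contains the proof of the duality theorem and a
sharper form of its constant preserving variant \cite[Th.~5.7]{mm}.
Section~\ref{sec:super}, on which nothing else depends, concerns the
superlinear counterpart \cite[Th.~6.1]{mm}. Its necessity part is false
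as stated; we give a counterexample and prove a restricted version.

Throughout, $\xi$ and $\beta$ stand for primal random vectors and
variables, $\zeta$ and $\gamma$ for dual ones, and $a,b,u,v$ for points
of $\R^d$. All references to \cite{mm} are to the arXiv version of
March 2019.

\section{Selections and support functions}
\label{sec:support}

\subsection{Notation}

The spaces $L^p(\R^d)$ and $L^q(\R^d)$ are paired by
$\E\ip{\xi}{\zeta}$ and carry the topologies $\sigma(L^p,L^q)$ and
$\sigma(L^q,L^p)$, so that each is the dual of the other. Closures and
limits refer to these topologies unless a norm is mentioned. The
\emph{separation theorem} \cite[Th.~IV.3.9]{con90} says that, for a
point outside a non-empty closed convex subset of a locally convex
space, some continuous linear functional is larger at this point than
its supremum over the subset.

Let $\co\sF$ be the family of closed convex sets in $\R^d$, and write
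$h(F,u)=\sup_{x\in F}\ip xu$ for the \emph{support function}. For
non-empty $F$, it is sublinear and lower semicontinuous in $u$. As in
\cite{mm}, the sum of two sets means the \emph{closure} of the set of
pairwise sums. Support functions turn sums into sums and closed convex
hulls of unions into suprema. By separation, an inclusion of closed
convex sets is equivalent to the inequality between their support
functions. The same applies to subsets of $L^q(\R^d)$, whose support
functions are defined on $L^p(\R^d)$.

A \emph{random closed convex set} is a map $X:\Omega\to\co\sF$ such
that $\{X\cap K\neq\emptyset\}\in\mathfrak F$ for every compact $K$.
The set $L^p(X)$ of its $p$-integrable \emph{selections} consists of
all $\xi\in L^p(\R^d)$ with $\xi\in X$ a.s. We call $X$
\emph{$p$-integrable} if it has such a selection.

\subsection{Nearest points as selections}

\begin{lemma}
  \label{lem:sel}
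  If $X$ is a $p$-integrable random closed convex set and
  $\zeta\in L^q(\R^d)$, then
  \begin{displaymath}
    \sup_{\xi\in L^p(X)}\E\ip\xi\zeta=\E h(X,\zeta)\in(-\infty,\infty].
  \end{displaymath}
\end{lemma}
\begin{proof}
  Take $\xi_0\in L^p(X)$, put $\eta=\zeta/\|\zeta\|$ (with $0/0=0$),
  and let $\xi_n$ be the point of $X$ nearest to $\xi_0+n\eta$. This is
  a random vector. Indeed, $\xi_n$ lies in a compact set $K$ exactly
  when $X\cap K$ and $X$ are equally far from $\xi_0+n\eta$, and the
  distance from $y$ to either set is measurable in $\omega$ and
  continuous in $y$.

  After a translation by $-\xi_0$, we may assume that $\xi_0=0$.
  Expanding $\|n\eta-\xi_n\|^2\leq\|n\eta-x\|^2$ gives
  \begin{displaymath}
    \ip{\xi_n}\eta\geq\ip x\eta+\frac{\|\xi_n\|^2-\|x\|^2}{2n},
    \quad x\in X.
  \end{displaymath}
  The choice $x=0$ shows that $\ip{\xi_n}\zeta\geq0$ and
  $\|\xi_n\|\leq 2n$, so that $\xi_n\in L^p(X)$. Letting $n\to\infty$
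  for each $x\in X$ shows that $\ip{\xi_n}\zeta\to h(X,\zeta)$ a.s.
  Hence $h(X,\zeta)$ is measurable, and
  $\E h(X,\zeta)\leq\liminf\E\ip{\xi_n}\zeta$ by Fatou's lemma.
  Conversely, $\ip\xi\zeta\leq h(X,\zeta)$ for every selection $\xi$.
\end{proof}

\subsection{Linear minorants}

\begin{lemma}
  \label{lem:min}
  Let $\rho:L^p(\R^d)\to(-\infty,\infty]$ be sublinear and sequentially
  lower semicontinuous, with $\rho(0)=0$. Then $\rho$ is the support
  function of the non-empty closed convex set
  \begin{displaymath}
    \sD=\{\zeta\in L^q(\R^d):\;\E\ip\xi\zeta\leq\rho(\xi)
    \text{ for all }\xi\in L^p(\R^d)\}.
  \end{displaymath}
\end{lemma}
\begin{proof}
  The sublevel sets of $\rho$ are closed by Lemma~\ref{lem:seq}, so
  its epigraph is a closed convex cone. If $t<\rho(\xi)$, separation
  yields a pair $(\zeta,s)\in L^q(\R^d)\times\R$ such that
  \begin{displaymath}
    \E\ip\xi\zeta>st,\qquad
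    \E\ip{\xi'}\zeta\leq st'\quad\text{whenever }\rho(\xi')\leq t'.
  \end{displaymath}
  Taking $(\xi',t')=(0,1)$ gives $s\geq0$. The pair obtained for
  $(\xi,t)=(0,-1)$ has $s>0$, and by adding a small positive multiple
  of it we can arrange that $s>0$ in general. Then $\zeta/s\in\sD$ and
  $\E\ip\xi{\zeta/s}>t$.
\end{proof}

\section{Sublinear set-valued expectations}
\label{sec:sub}

\subsection{Definitions}

Fix a closed convex cone $\cone\neq\R^d$, possibly $\{0\}$. Its support
function vanishes on the \emph{polar cone} $\GG$ and is infinite
elsewhere. Let $\sFC$ consist of all $F\in\co\sF$ with $F+\cone=F$, and
let $L^p(\sFC)$ be the family of $p$-integrable random sets with values
in $\sFC$. In this family, $X_n\to X$ \emph{scalarly} if
$\E h(X_n,\zeta)\to\E h(X,\zeta)$ in $(-\infty,\infty]$ for each
$\zeta\in L^q(\GG)$. The cone $L^q(\GG)$ is closed, being defined by
the inequalities $\E\ip{a\one_A}\zeta\leq0$ for $a\in\cone$ and
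$A\in\mathfrak F$. The following notions are those of \cite{mm}.

\begin{definition}
  \label{def:sub}
  A map $\vE:L^p(\sFC)\to\co\sF$ with non-empty values is a
  \emph{sublinear expectation} if
  \begin{enumerate}[i)]
  \item $\vE(X+a)=\vE(X)+a$ for $a\in\R^d$;
  \item $F\subset\vE(F)$ for deterministic $F$;
  \item $X\subset Y$ a.s.\ implies $\vE(X)\subset\vE(Y)$;
  \item $\vE(cX)=c\vE(X)$ for $c>0$;
  \item $\vE(X+Y)\subset\vE(X)+\vE(Y)$.
  \end{enumerate}
  It is \emph{normalised} if $\vE(\cone)=\cone$, and \emph{constant
  preserving} if equality holds in ii). It is \emph{minimal} if
  $\vE(X)$ is always the closed convex hull of the union of
  $\vE(\xi+\cone)$ over $\xi\in L^p(X)$. It is \emph{scalarly lower
  semicontinuous} if $h(\vE(X),u)\leq\liminf h(\vE(X_n),u)$ for all $u$
  whenever $X_n\to X$ scalarly.
\end{definition}

\subsection{The duality theorem}

The next statement is \cite[Th.~5.2]{mm}, with the conditions on the
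cones written out.

\begin{theorem}
  \label{thr:main}
  A map $\vE:L^p(\sFC)\to\co\sF$ is a scalarly lower semicontinuous
  minimal normalised sublinear expectation if and only if, for all $X$,
  we have $h(\vE(X),u)=\infty$ for $u\notin\GG$ and
  \begin{equation}
    \label{eq:main}
    h(\vE(X),u)=\sup_{\zeta\in\sZ_u,\,\E\zeta=u}\E h(X,\zeta),
    \quad u\in\GG,
  \end{equation}
  where $\sZ_u$, $u\in\GG$, are closed convex cones in $L^q(\GG)$ such
  that
  \begin{enumerate}[(a)]
  \item $\{\E\zeta:\;\zeta\in\sZ_u\}=\{tu:\;t\geq0\}$;
  \item $\sZ_0=\{0\}$, $\sZ_{cu}=\sZ_u$ and
    $\sZ_{u+v}\subset\sZ_u+\sZ_v$ for $c>0$ and $u,v\in\GG$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  \textsl{Necessity.} By i) and iii), $\vE(X)+a\subset\vE(X)$ for
  $a\in\cone$, so that $h(\vE(X),u)=\infty$ for $u\notin\GG$. For
  $u\in\GG$, put
  \begin{displaymath}
    \rho_u(\xi)=h(\vE(\xi+\cone),u),\quad \xi\in L^p(\R^d).
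  \end{displaymath}
  This function is sublinear by iv) and v), and vanishes at zero by
  normalisation. It is sequentially lower semicontinuous, since
  $\xi_n\to\xi$ implies that $\xi_n+\cone\to\xi+\cone$ scalarly. By
  Lemma~\ref{lem:min}, it is the support function of a non-empty closed
  convex set $\sD_u\subset L^q(\R^d)$. Minimality and
  Lemma~\ref{lem:sel} now give
  \begin{equation}
    \label{eq:swap}
    h(\vE(X),u)=\sup_{\xi\in L^p(X)}\;\sup_{\zeta\in\sD_u}\E\ip\xi\zeta
    =\sup_{\zeta\in\sD_u}\E h(X,\zeta).
  \end{equation}
  Substitute $X=a+\cone$. Then each $\zeta\in\sD_u$ satisfies
  \begin{displaymath}
    \ip a{\E\zeta}+\E h(\cone,\zeta)\leq\ip au,\quad a\in\R^d,
  \end{displaymath}
  which forces $\zeta\in\GG$ a.s.\ and $\E\zeta=u$. Moreover,
  $\rho_u(\xi)$ is sublinear in $u$, and this says precisely that
  \begin{equation}
    \label{eq:fan}
    \sD_0=\{0\},\qquad \sD_{cu}=c\sD_u,\qquad
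    \sD_{u+v}\subset\sD_u+\sD_v.
  \end{equation}

  It remains to restate this in terms of the closed convex cones
  $\sZ_u=\clo\{t\zeta:\;t\geq0,\ \zeta\in\sD_u\}\subset L^q(\GG)$.
  Property (a) follows from the continuity of the expectation, and (b)
  from \eqref{eq:fan}. If $u\neq0$ and a net $t_i\zeta_i$ with
  $\zeta_i\in\sD_u$ converges to $\zeta$ with $\E\zeta=u$, then
  $t_i\to1$, so that $\zeta_i\to\zeta$ and $\zeta\in\sD_u$. Thus
  $\{\zeta\in\sZ_u:\;\E\zeta=u\}=\sD_u$, as is also true for $u=0$, and
  \eqref{eq:swap} is \eqref{eq:main}.

  \smallskip
  \noindent
  \textsl{Sufficiency.} We only use that the supremum in
  \eqref{eq:main} runs over a non-empty set of $\zeta\in L^q(\GG)$ with
  mean $u$. In particular, $\vE(X)\neq\emptyset$. For each such
  $\zeta$, the functional $\ell(X)=\E h(X,\zeta)$ is monotone,
  positively homogeneous, additive and scalarly continuous, and
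  \begin{displaymath}
    \ell(X+a)=\ell(X)+\ip au,\qquad \ell(\cone)=0,\qquad
    \ell(X)=\sup_{\xi\in L^p(X)}\ell(\xi+\cone),
  \end{displaymath}
  the last identity being Lemma~\ref{lem:sel}. Taking the supremum over
  $\zeta$ yields, in this order, iii), iv), v), lower semicontinuity,
  i), normalisation and minimality, each expressed by support functions
  at $u\in\GG$. At $u\notin\GG$, all support functions involved are
  infinite. Finally, ii) holds because
  $x\in x+\cone=\vE(x+\cone)\subset\vE(F)$ for $x\in F$.
\end{proof}

\begin{remark}
  On sets of the form $\xi+\cone$, minimality follows from
  monotonicity. Restricted to these sets, the same proof therefore
  gives \cite[Lemma~5.1]{mm}.
\end{remark}

\begin{remark}
  Here, as in \cite[Th.~5.2]{mm}, the statement concerns a given
  set-valued map. It cannot be read as saying that every family with
  properties (a) and (b) defines such a map. For instance, let
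  $\GG=\R_+^2$, let $\sZ_u=\{\gamma u:\gamma\in L^q(\R_+)\}$ for $u$ on
  the first axis, and let $\sZ_u=\{tu:t\geq0\}$ otherwise. Take
  $X=(\beta,0)+\cone$ with $\beta$ bounded and not a.s.\ constant. At
  $u=(1,t)$, the right-hand side of \eqref{eq:main} equals $\E\beta$ if
  $t>0$ and $\operatorname{ess\,sup}\beta$ if $t=0$. It is not lower
  semicontinuous in $u$, and so is not a support function.
\end{remark}

\subsection{Constant preserving expectations}

Write $H_u(t)=\{x\in\R^d:\ip xu\leq t\}$ for $t\in(-\infty,\infty]$,
and let $0\cdot\infty=0$.

\begin{theorem}
  \label{thr:const}
  A map $\vE:L^p(\sFC)\to\co\sF$ is a scalarly lower semicontinuous
  constant preserving minimal sublinear expectation if and only if, for
  all $X$, we have $h(\vE(X),u)=\infty$ for $u\notin\GG$ and
  \begin{equation}
    \label{eq:const}
    h(\vE(X),u)=\sup_{\gamma\in\sM_u,\,\E\gamma=1}\E(\gamma h(X,u)),
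    \quad u\in\GG,
  \end{equation}
  where $\sM_u\neq\{0\}$ are closed convex cones in $L^q(\R_+)$ with
  $\sM_{cu}=\sM_u$ for $c>0$. Unless $\GG$ is a line, all these cones
  can be taken equal.
\end{theorem}
\begin{proof}
  \textsl{Sufficiency.} Apply the sufficiency argument above to the
  vectors $\zeta=\gamma u$. For deterministic $F$, the right-hand side
  of \eqref{eq:const} is $h(F,u)$.

  \smallskip
  \noindent
  \textsl{Necessity.} The choice of $\sM_0$ is immaterial, so let
  $u\in\GG\setminus\{0\}$. Substituting $X=H_u(0)$ in \eqref{eq:swap}
  gives $\E h(H_u(0),\zeta)\leq0$ for $\zeta\in\sD_u$. Hence $\zeta$
  a.s.\ lies on the ray through $u$, and
  $\sD_u=\{\gamma u:\gamma\in\sP_u\}$ for a closed convex set
  $\sP_u=\sP_{cu}$ of probability densities. Let $\sM_u$ be the closed
  cone generated by $\sP_u$. As before, its elements with mean one form
  $\sP_u$, which proves \eqref{eq:const}.

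  For the last claim, let $\ve_u$ be the support function of $\sP_u$,
  so that $\rho_u(\xi)=\ve_u(\ip\xi u)$. Given linearly independent
  $u,v\in\GG$, choose $a,b$ with $\ip au=\ip bv=1$ and
  $\ip av=\ip bu=0$. For $\beta\in L^p(\R)$ and $t>0$, the vectors
  $\beta a$ and $\beta b/t$ have the same scalar product with $u+tv$,
  whence
  \begin{displaymath}
    \rho_{u+tv}(\beta a)=\rho_{u+tv}(\beta b/t)
    \leq\rho_u(\beta b/t)+\rho_v(\beta b)=\ve_v(\beta).
  \end{displaymath}
  Let $t\downarrow0$. Since support functions are lower semicontinuous,
  $\ve_u(\beta)=\rho_u(\beta a)\leq\ve_v(\beta)$. By symmetry,
  $\sP_u=\sP_v$. If $\GG$ is not a line, any two of its nonzero vectors
  either lie on the same ray or are both linearly independent of a
  third vector from $\GG$. Thus all $\sP_u$ coincide.
\end{proof}

In \cite[Th.~5.7]{mm}, the cones are required to satisfy
$\sM_{u+v}\subset\sM_u\cap\sM_v$, which is derived there for linearly
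independent $u$ and $v$. Theorem~\ref{thr:const} strengthens this to an
equality. If $\GG$ is a line, its two directions may indeed have
different cones, as for the minimal expectation with $d=1$, $p=\infty$,
$\cone=\{0\}$ and $\vE(\{\xi\})=[\E\xi,\operatorname{ess\,sup}\xi]$.

\section{Superlinear set-valued expectations}
\label{sec:super}

A \emph{superlinear expectation} $\uE$ is defined by reversing the
inclusions in ii) and v) of Definition~\ref{def:sub} and allowing empty
values. Below, $\eta$ runs through all random unit vectors in $\GG$.
The expectation is \emph{maximal} if
$\uE(X)=\bigcap_\eta\uE(H_\eta(h(X,\eta)))$, and \emph{scalarly upper
semicontinuous} if $x\in\uE(X)$ whenever $X_n\to X$ scalarly,
$x_n\in\uE(X_n)$ and $x_n\to x$. According to \cite[Th.~6.1]{mm}, the
normalised superlinear expectations with these two properties are
exactly the maps
\begin{equation}
  \label{eq:super}
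  \uE(X)=\bigcap_\eta\bigcap_{\gamma\in\sM_\eta}
  \big\{x:\;\ip x{\E(\gamma\eta)}\leq\E h(X,\gamma\eta)\big\},
\end{equation}
where $\sM_\eta$ are closed convex cones in $L^q(\R_+)$, different from
$\{0\}$ for deterministic $\eta$. The argument there treats $h(X,\eta)$
as an element of $L^p(\R)$, which it need not be.

\begin{example}
  Let $d=1$ and $\cone=(-\infty,0]$. Then $\eta=1$ and every $X$ equals
  $H_1(\beta)$ for some $\beta$ with values in $(-\infty,\infty]$, so
  maximality is automatic. Fix an event $A$ with $0<\P(A)<1$, and put
  \begin{displaymath}
    \uE(H_1(\beta))=
    \begin{cases}
      H_1(\E(\beta\mid A)), & \E\beta<\infty,\\
      \R, & \E\beta=\infty.
    \end{cases}
  \end{displaymath}
  This map is additive, monotone and homogeneous, and it preserves
  deterministic sets. It is upper semicontinuous, because scalar
  convergence entails the convergence of both $\E\beta$ and
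  $\E(\beta\one_A)$. Suppose that \eqref{eq:super} holds. Since
  $0\in\uE(H_1(-\one_{A^c}))$, every $\gamma\in\sM_1$ vanishes outside
  $A$. Then \eqref{eq:super} gives the same value to $\cone$ and to the
  random set which equals $\cone$ on $A$ and $\R$ on $A^c$. However,
  the values of $\uE$ on these sets are $\cone$ and $\R$.
\end{example}

The argument of \cite{mm}, which we follow here, does establish the
following version.

\begin{proposition}
  Every map \eqref{eq:super} is a scalarly upper semicontinuous
  normalised maximal superlinear expectation. Conversely, each such
  expectation agrees with a map \eqref{eq:super} on all $X$ such that
  $h(X,\eta)\in L^p(\R)$ for every $\eta$.
\end{proposition}
\begin{proof}
  \textsl{Sufficiency.} The properties of $X\mapsto\E h(X,\gamma\eta)$
  listed in the proof of Theorem~\ref{thr:main} give i), iii), iv),
  superadditivity and upper semicontinuity. This functional takes the
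  same value on $X$ and on its superset $H_\eta(h(X,\eta))$, which
  gives maximality. Deterministic $\eta$ yield $\uE(F)\subset F$, and
  $\cone\subset\uE(\cone)$ because $\E(\gamma\eta)\in\GG$.

  \smallskip
  \noindent
  \textsl{Necessity.} The convex cone
  $\sA_\eta=\{\beta\in L^p(\R):0\in\uE(H_\eta(\beta))\}$ contains all
  $\beta\geq0$, since then $\cone\subset H_\eta(\beta)$. It is
  sequentially closed, since $H_\eta(\beta)=\beta\eta+H_\eta(0)$ is
  scalarly continuous in $\beta$. By Lemma~\ref{lem:seq} and
  separation, there is a closed convex cone $\sM_\eta\subset L^q(\R_+)$
  such that $\beta\in\sA_\eta$ if and only if $\E(\gamma\beta)\geq0$
  for all $\gamma\in\sM_\eta$. For deterministic $\eta$, we have
  $-1\notin\sA_\eta$, so that $\sM_\eta\neq\{0\}$. For $X$ as stated,
  maximality means that $x\in\uE(X)$ if and only if
  $h(X,\eta)-\ip x\eta\in\sA_\eta$ for all $\eta$. This is
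  \eqref{eq:super}.
\end{proof}

\section*{Appendix. Sequentially closed convex sets}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

The following fact and its proof are standard in the theory of risk
measures, see \cite{delb02}.

\begin{lemma}
  \label{lem:seq}
  A convex subset of $L^p(\R^d)$ which is sequentially closed in
  $\sigma(L^p,L^q)$ is closed in this topology.
\end{lemma}
\begin{proof}
  If $p<\infty$, the set is norm closed, and so weakly closed by
  separation. Let $p=\infty$. By the Krein--\v Smulian theorem
  \cite[Th.~V.12.1]{con90}, a convex set in the dual of a Banach space
  is weak-star closed if its intersections with all closed balls
  centred at the origin are weak-star closed. Let $B$ be such an
  intersection. A sequence from $B$ which converges in the $L^1$-norm
  has an a.s.\ convergent subsequence, and this subsequence converges
  in $\sigma(L^\infty,L^1)$ by dominated convergence. Thus $B$ is a
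  norm closed convex subset of $L^1(\R^d)$. Hence it is closed in
  $\sigma(L^1,L^\infty)$, whose restriction to $L^\infty(\R^d)$ is
  coarser than $\sigma(L^\infty,L^1)$.
\end{proof}

\end{document}
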